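\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[capitalise]{cleveref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mink}{Minkowski's second theorem}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\title{Asymptotically Sharp Bounds in the Asymmetric Form of Minkowski's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_d(\gamma)$ be the largest volume of a convex body $K\subseteq\R^d$ that satisfies $-K\subseteq\gamma K$ and has the origin as its only interior lattice point. We show that $f_d(\gamma)$ is always within a factor of $2$ of $2(1+\gamma)^d/(2+d(\gamma-1))$, and is asymptotic to this quantity when both $d$ and $d(\gamma-1)$ tend to infinity. This settles the order of magnitude in a problem of Mahler (1939) and Sawyer (1954). The upper bounds hold in the stronger form of Minkowski's second theorem.
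\end{abstract}

\section{Introduction}
Minkowski's convex body theorem says that an origin-symmetric convex body in $\R^d$ with no non-zero integer point in its interior has volume at most $2^d$. If symmetry is dropped then the volume can be arbitrarily large. In 1939 Mahler showed that it can still be bounded in terms of how far the body is from being symmetric, and in the 1950s Sawyer took up the problem of finding the best such bound. In this note we find that bound up to an absolute constant in all cases, and asymptotically in high dimension.

We first fix some terminology. By a \emph{convex body} we mean a compact convex set $K\subseteq\R^d$ whose interior $K^\circ$ is non-empty, and we assume throughout that $d\ge2$. If $0\in K^\circ$, the \emph{coefficient of asymmetry} of $K$ is the least $\gamma\ge1$ for which $-K\subseteq\gamma K$, and the \emph{successive minima} of $K$ with respect to a lattice $\Lambda<\R^d$ are the numbers
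\[
\lambda_i(K)=\inf\{\lambda>0:\dim\Span(\lambda K\cap\Lambda)\ge i\}\qquad(i=1,\ldots,d).
\]
Note that we do not symmetrise $K$ in this definition, so that $\lambda_1(K)\ge1$ precisely when $K^\circ\cap\Lambda=\{0\}$. The convex body theorem is thus contained in the following classical result (see \cite{gl}).

\begin{mink}
If $L\subseteq\R^d$ is a convex body with $L=-L$, and $\Lambda<\R^d$ is a lattice, then $\lambda_1(L)\cdots\lambda_d(L)\vol(L)\le2^d\det\Lambda$.
\end{mink}

The problem of Mahler and Sawyer is to determine, for $\gamma\ge1$, the quantity
\[
f_d(\gamma)=\sup\bigl\{\vol(K):K\text{ a convex body},\ -K\subseteq\gamma K,\ K^\circ\cap\Z^d=\{0\}\bigr\}.
\]
Accounts of it can be found in \cite[\S7]{gl} and \cite{scott}. Bounds on $f_d$ are the means by which information about the position of an interior lattice point in a lattice polytope is converted into a bound on the volume of that polytope \cite{lz,pikhurko}.

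We have $f_d(1)=2^d$, and Mahler \cite{mahler} proved in general that
\begin{equation}\label{eq:mahler}
f_d(\gamma)\le(1+\gamma)^d.
\end{equation}
Sawyer \cite{sawyer1} sharpened this to
\begin{equation}\label{eq:sawyer}
f_d(\gamma)\le(1+\gamma)^d\left(1-\left(1-\frac1\gamma\right)^d\right),
\end{equation}
which has the correct order $\gamma^{d-1}$ in fixed dimension, and he went on to solve the planar problem \cite{sawyer2}. As far as we know, \eqref{eq:sawyer} has remained the best upper bound in general dimension, and the true dependence of $f_d(\gamma)$ on $d$ has not been identified. It turns out to be described by the function
\[
\Phi_d(\gamma)=\frac{2(1+\gamma)^d}{2+d(\gamma-1)}.
\]

Our explicit upper bound involves the number
\[
\kappa(K)=\max_{z\in\R^d}\left(\frac{\vol(K\cap(2z-K))}{\vol(K)}\right)^{1/d},
\]
the $d$th root of the Kovner--Besicovitch measure of symmetry. Unlike the coefficient of asymmetry, it does not depend on the position of the origin.

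\begin{theorem}\label{thm:explicit}
Let $K\subseteq\R^d$ be a convex body with $0\in K^\circ$ and $-K\subseteq\gamma K$, and let $\Lambda<\R^d$ be a lattice. Then $\kappa(K)\ge\max\{\frac12,\frac2{1+\gamma}\}$, and
\[
\lambda_1(K)\cdots\lambda_d(K)\vol(K)\le\frac{\Phi_d(\gamma)}{\kappa(K)}\det\Lambda.
\]
\end{theorem}

When $\gamma=1$ this is exactly Minkowski's second theorem. If $K$ has a centre of symmetry, which need not be the origin, then the factor $\kappa(K)$ disappears. In high dimension it can be removed for every body.

\begin{theorem}\label{thm:asymp}
For every $\eps>0$ there exists $d_0$ such that the following holds for all $d\ge d_0$ and all $\gamma\ge1$. If $K\subseteq\R^d$ is a convex body with $0\in K^\circ$ and $-K\subseteq\gamma K$, and $\Lambda<\R^d$ is a lattice, then
\[
\lambda_1(K)\cdots\lambda_d(K)\vol(K)\le(1+\eps)\Phi_d(\gamma)\det\Lambda.
\]
\end{theorem}

Comparing these bounds with a truncated bipyramid over a cube gives our answer to the problem.

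\begin{theorem}\label{thm:f}
For all $d\ge2$ and $\gamma\ge1$ we have
\[
\tfrac12\Phi_d(\gamma)\le f_d(\gamma)\le2\Phi_d(\gamma).
\]
Moreover, if $d\to\infty$ and $\gamma=\gamma(d)$ varies in any way such that $d(\gamma-1)\to\infty$, then
\[
f_d(\gamma)=(2+o(1))\frac{(1+\gamma)^d}{d(\gamma-1)}.
\]
\end{theorem}

To compare this with earlier bounds, observe that for fixed $\gamma>1$ and large $d$ the right-hand side of \eqref{eq:sawyer} is asymptotic to that of \eqref{eq:mahler}, so both are too large by a factor of about $d(\gamma-1)/2$. For fixed $d$ and large $\gamma$, the bound \eqref{eq:sawyer} is asymptotic to $d\gamma^{d-1}$, whereas $\Phi_d(\gamma)$ is asymptotic to $2\gamma^{d-1}/d$.

We do not obtain an exact formula for $f_d(\gamma)$. In fixed dimension, and in the window where $\gamma-1$ is of order $1/d$, our upper and lower bounds still differ by a bounded factor.

\section{Proof of the theorems}

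Mahler's bound comes from the symmetric convex body $\frac1{1+\gamma}(K-K)$, which is contained in $K\cap-K$. Since a lattice is symmetric, however, any symmetric convex body contained in the \emph{union} $K\cup-K$ will serve equally well. We construct a large one from an `ellipse' in the asymmetric norm defined by a translate of $K$.

\begin{lemma}[ellipse lemma]\label{lem:ellipse}
Let $K\subseteq\R^d$ be a convex body with $0,z\in K^\circ$. Put $C=K-z$, write $\|y\|=\inf\{s>0:y\in sC\}$, and define
\[
E=\{y\in\R^d:\|y\|+\|-z-y\|\le1\}.
\]
Then $E$ is a convex body, $E-E\subseteq K\cup-K$, and
\[
\vol(E)\ge\frac d2\vol(C\cap-C)^{1/d}\int_0^1\vol\bigl(sK\cap-(1-s)K\bigr)^{(d-1)/d}\,ds.
\]
\end{lemma}

When $z=0$, the body $2E$ is the familiar harmonic mean of $K$ and $-K$. The freedom to move $z$ is what produces the correct dependence on $\gamma$.

\begin{proof}
The set $E$ is compact and convex, and contains a neighbourhood of $0$ because $\|-z\|<1$. If $x,y\in E$ are labelled so that $\|x\|\le\|y\|$, then
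\begin{equation}\label{eq:order}
\|x-y-z\|\le\|x\|+\|-z-y\|\le\|y\|+\|-z-y\|\le1,
\end{equation}
so $x-y\in C+z=K$. Hence $E-E\subseteq K\cup-K$.

For $s,t\ge0$ let $Q(s,t)=\{y:\|y\|\le s,\ \|-z-y\|\le t\}$. For $s\in[0,1]$ we have
\[
Q(s,1-s)=\bigl(sK\cap-(1-s)K\bigr)-sz,
\]
and we write $v(s)$ for the $d$th root of the volume of this non-empty set. Put $k=\vol(C\cap-C)^{1/d}$. For $h>0$ the set $Q(s+h,1-s+h)$ contains $Q(s,1-s)+h(C\cap-C)$, so the Brunn--Minkowski inequality gives
\begin{equation}\label{eq:strip}
\vol\bigl(Q(s+h,1-s+h)\setminus Q(s,1-s)\bigr)\ge(v(s)+hk)^d-v(s)^d\ge dhk\,v(s)^{d-1}.
\end{equation}
Now fix $y$, and write $a=\|y\|$ and $b=\|-z-y\|$. The point $y$ belongs to the set on the left of \eqref{eq:strip} exactly when $a-h\le s\le1-b+h$ holds and $a\le s\le1-b$ does not. The set of such $s$ has measure at most $2h$, and is empty unless $a+b\le1+2h$. Integrating \eqref{eq:strip} over $s$ therefore gives
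\[
2h\vol\{y:\|y\|+\|-z-y\|\le1+2h\}\ge dhk\int_0^1v(s)^{d-1}\,ds.
\]
We conclude by dividing by $2h$ and letting $h\to0$.
\end{proof}

For a convex body $K$ and $\theta\in[0,1]$, we write from now on
\[
K_\theta=(1-\theta)K+\theta(-K),\qquad g(\theta)=\left(\frac{\vol(K_\theta)}{\vol(K)}\right)^{1/d}.
\]
The function $g$ is symmetric about $\frac12$, and is concave by the Brunn--Minkowski inequality. In particular, $1=g(0)\le g(\theta)\le g(\frac12)$ for all $\theta$.

\begin{proof}[Proof of \cref{thm:explicit}]
The function $x\mapsto\vol(K\cap(x-K))$ is supported on $2K$ and has integral $\vol(K)^2$, so $\kappa(K)\ge\frac12$; this argument is due to Stein \cite{stein}.

Put $\alpha=1/(1+\gamma)$, so that $\alpha K\subseteq-(1-\alpha)K$. For $s\le\alpha$ the set $sK\cap-(1-s)K$ is equal to $sK$, and for $s\ge1-\alpha$ it is equal to $-(1-s)K$. Taking convex combinations of the cases $s=\alpha$ and $s=1-\alpha$, we obtain
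\begin{equation}\label{eq:middle}
sK\cap-(1-s)K\supseteq\alpha K_\theta\qquad\text{for }s=(1-\theta)\alpha+\theta(1-\alpha).
\end{equation}
The case $\theta=\frac12$ reads $K\cap-K\supseteq2\alpha K_{1/2}$, and shows that $\kappa(K)\ge2\alpha$.

Set $J=\int_0^1g(\theta)^{d-1}\,d\theta$, noting that $J\ge1$. By \eqref{eq:middle} and the sentence preceding it, the integral in \cref{lem:ellipse} is at least
\[
\left(\frac{2\alpha^d}d+(1-2\alpha)\alpha^{d-1}J\right)\vol(K)^{(d-1)/d}
=\alpha^d\left(\frac2d+(\gamma-1)J\right)\vol(K)^{(d-1)/d}.
\]
Let $z$ attain the maximum defining $\kappa(K)$. It is the centre of a convex body contained in $K$, so $z\in K^\circ$. The corresponding body $E$ then satisfies
\begin{equation}\label{eq:volE}
\vol(E)\ge\kappa(K)\,\frac{2+d(\gamma-1)J}{2(1+\gamma)^d}\vol(K).
\end{equation}

The body $L=E-E$ is origin symmetric, and $\vol(L)\ge2^d\vol(E)$ by the Brunn--Minkowski inequality. Since $L\subseteq K\cup-K$, every point of $\lambda L\cap\Lambda$ lies up to sign in $\lambda K\cap\Lambda$, and so $\lambda_i(L)\ge\lambda_i(K)$ for each $i$. Applying Minkowski's second theorem to $L$, we deduce that
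\begin{equation}\label{eq:main}
\lambda_1(K)\cdots\lambda_d(K)\vol(K)\le\frac{2(1+\gamma)^d}{\kappa(K)\bigl(2+d(\gamma-1)J\bigr)}\det\Lambda.
\end{equation}
As $J\ge1$, this proves the theorem.
\end{proof}

To deduce \cref{thm:asymp} from \eqref{eq:main}, we need to know that $\kappa(K)$ is close to $1$ unless $J$ is large. This is a weak stability statement for the Brunn--Minkowski inequality. The use of optimal transport to prove such statements follows Figalli, Maggi and Pratelli \cite{fmp}, and the idea that concentration estimates for isotropic bodies improve them in high dimension is due to Eldan and Klartag \cite{ek}.

We use three known results. Write $\mathcal B$ for the Euclidean unit ball and $\mu$ for the standard Gaussian measure. Call a convex body $M\subseteq\R^d$ \emph{isotropic} if a uniform random point $X$ of $M$ has mean $0$ and identity covariance matrix.
\begin{itemize}
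\item[(a)] An isotropic body $M$ contains $\mathcal B$ \cite[Theorem 4.1]{kls}. Moreover, by Klartag's bounds on the isotropic and Cheeger constants \cite{klartag}, there is an absolute constant $c_0$ such that $\vol(M)\ge(c_0\sqrt{\log d})^{-d}$, and such that every bounded smooth function $u$ on $M^\circ$ satisfies
\[
\E|u(X)-\E u(X)|\le c_0\sqrt{\log d}\;\E|\nabla u(X)|.
\]
\item[(b)] If $M$ and $M'$ are convex bodies of equal volume, then there is a smooth convex function on $M^\circ$ whose gradient $T$ carries the uniform measure on $M$ to that on $M'$, and $\det DT=1$ \cite{brenier,caffarelli}.
\item[(c)] If $L$ is an origin-symmetric convex body, then $t\mapsto\log\mu(e^tL)$ is concave on $\R$ \cite{cfm}.
\end{itemize}

\begin{lemma}\label{lem:stab}
Fix $R\ge1$. If $K\subseteq\R^d$ is a convex body with $\vol(K_{1/2})\le R\vol(K)$, then $\kappa(K)\ge1-o(1)$ as $d\to\infty$, uniformly in $K$.
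\end{lemma}

\begin{proof}
Fix $\eps\in(0,\frac12)$; the $o(\cdot)$ terms below depend only on $d$, $R$ and $\eps$. Put $M=K_\eps$ and $L=K_{1/2}=\frac12(M-M)$. The hypothesis and the conclusion are affinely invariant, so we may assume that $M$ is isotropic. Let $X$ be uniform in $M$, let $T$ be the map from $M$ to $-M$ given by (b), and write $F(x)=T(x)-x$.

We first show that $F(X)$ is usually short. Set $\delta=(\log R)/\eps$. The concavity of $g$ implies for $\theta\in[0,1]$ that
\[
g\bigl(\eps+\theta(1-2\eps)\bigr)\le g(\eps)+\theta\,\frac{g(\eps)-1}\eps\le g(\eps)\left(1+\frac{\theta\delta}d\right),
\]
since $g(\eps)\le R^{1/d}$. As $(1-\theta)M+\theta(-M)=K_{\eps+\theta(1-2\eps)}$, this set has volume at most $e^{\theta\delta}\vol(M)$. For $\theta<1$ the map $x\mapsto(1-\theta)x+\theta T(x)$ sends $M^\circ$ injectively into it. Writing $H=DT(X)$, which is positive definite with determinant $1$, we therefore have
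\[
\E\det\bigl((1-\theta)I+\theta H\bigr)\le e^{\theta\delta}.
\]
The determinant here is at least $1$ by the AM--GM inequality. Letting $\theta\to0$ and using Fatou's lemma, we find that $\tau=\tr(H-I)$ satisfies $\E\tau\le\delta$.

If $h_1,\ldots,h_d$ are the eigenvalues of $H$, then
\[
\tau=\sum_i(h_i-1-\log h_i)\ge\sum_i(\sqrt{h_i}-1)^2.
\]
Since $H-I=2(\sqrt H-I)+(\sqrt H-I)^2$, the Hilbert--Schmidt norm of $H-I$ is at most $2\sqrt\tau+\tau\le1+2\tau$. Note also that $\E F(X)=0$. Applying (a) to $u=\langle F,G\rangle$ and averaging over a standard Gaussian vector $G$, we obtain
\[
\sqrt{2/\pi}\;\E|F(X)|\le c_0\sqrt{\log d}\,(1+2\delta).
\]
For large $d$, Markov's inequality thus gives
\begin{equation}\label{eq:short}
\Prob\bigl(|F(X)|\le\log d\bigr)\ge\tfrac12.
\end{equation}

Next we estimate the Gaussian measure of a dilate of $L$. Since $\E|X|^2=d$, the set $M'=M\cap2\sqrt d\,\mathcal B$ has volume at least $\frac34\vol(M)$. The same is then true of $\frac12(M'-M')$, which lies in $L\cap2\sqrt d\,\mathcal B$. By (a), it follows for large $d$ that
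\[
\mu(L)\ge\tfrac34(2\pi)^{-d/2}e^{-2d}\bigl(c_0\sqrt{\log d}\bigr)^{-d}\ge(\log d)^{-d}.
\]
Also $L\supseteq\mathcal B$, so $\mu(2\sqrt d\,L)\ge\frac34$. Put $r=\sqrt d/(\log d)^2$. Then $r=(2\sqrt d)^{1-\eta}$ with $0<\eta=O(\log\log d/\log d)$, and so (c) gives
\[
\mu(rL)\ge\tfrac34(\log d)^{-\eta d}=e^{-o(d)}.
\]

Let $Y=\eps G/r$, with $G$ a standard Gaussian vector independent of $X$. The symmetry of $L$ implies that $\mu(x+rL)\ge e^{-|x|^2/2}\mu(rL)$ for every $x$. Whenever $|w|\le\log d$, we therefore have
\[
\Prob(w\in Y+\eps L)=\mu\left(\frac{rw}\eps+rL\right)\ge\exp\left(-\frac d{2\eps^2(\log d)^2}\right)\mu(rL)=e^{-o(d)}.
\]
Combining this with \eqref{eq:short} and fixing a suitable value $y$ of $Y$, we see that $\Prob(F(X)\in y+\eps L)\ge e^{-o(d)}$. On this event, $X=T(X)-F(X)$ lies in $-y-(M+\eps L)$. Both $M$ and $M+\eps L$ are contained in translates of $N=K+2\eps(-K)$, and $\vol(M)\ge\vol(K)$. Hence there exists $y'$ such that
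\begin{equation}\label{eq:N}
\vol\bigl(N\cap(y'-N)\bigr)\ge e^{-o(d)}\vol(K).
\end{equation}

It remains to pass from $N$ to $K$. Put $\rho=\sqrt\eps$, and let $W$ and $W'$ be independent uniform points of $-(2\eps+\rho)K$. A given point $x-2\eps x'$ of $N$, with $x,x'\in K$, lies in $W+(1+\rho)K$ whenever $W\in-2\eps x'-\rho K$, and this has probability $(1+2\rho)^{-d}$. Each point of $N\cap(y'-N)$ therefore lies in
\[
\bigl(W+(1+\rho)K\bigr)\cap\bigl(y'-W'-(1+\rho)K\bigr)
\]
with probability at least $(1+2\rho)^{-2d}$. This intersection always has volume at most $(1+\rho)^d\kappa(K)^d\vol(K)$, so \eqref{eq:N} yields
\[
\kappa(K)\ge\frac{1-o(1)}{(1+\rho)(1+2\rho)^2}.
\]
Since $\eps$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of \cref{thm:asymp}]
If $\gamma\le1+d^{-1/2}$ then $\kappa(K)\ge2/(1+\gamma)=1-o(1)$. If $\vol(K_{1/2})\le256\vol(K)$ then $\kappa(K)\ge1-o(1)$ by \cref{lem:stab}. In either case the result follows from \cref{thm:explicit}.

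We may therefore assume that $d(\gamma-1)\ge\sqrt d$ and $g(\frac12)\ge256^{1/d}$. By concavity, for $\theta\in[\frac14,\frac34]$ we have $g(\theta)\ge\frac12(1+g(\frac12))\ge16^{1/d}$, and hence $g(\theta)^{d-1}\ge4$. Thus $J\ge2$. Since $\kappa(K)\ge\frac12$, this implies that
\[
\kappa(K)\bigl(2+d(\gamma-1)J\bigr)\ge1+d(\gamma-1)\ge(1-d^{-1/2})\bigl(2+d(\gamma-1)\bigr),
\]
and the result follows from \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of \cref{thm:f}]
If $K^\circ\cap\Z^d=\{0\}$ then every $\lambda_i(K)$ is at least $1$, so the upper bounds follow from \cref{thm:explicit,thm:asymp}. For the lower bounds we may assume that $\gamma>1$, since $f_d(1)=2^d=\Phi_d(1)$.

Put $\beta=(1+\gamma)/2$, and for $\sigma\ge\beta-1$ consider the convex body
\[
K=\bigl\{(y,t)\in\R^{d-1}\times[-1,1]:\|y\|_\infty\le\min\{1+\sigma t,\ \gamma-\sigma t\}\bigr\}.
\]
An interior integer point must have $t=0$ and $\|y\|_\infty<1$, so $K^\circ\cap\Z^d=\{0\}$. Every $(y,t)\in K$ satisfies $|t|\le\gamma$ and $\|y\|_\infty\le\min\{\gamma-\sigma t,\gamma^2+\sigma t\}$, which says exactly that $-(y,t)\in\gamma K$. The minimum in the definition of $K$ attains its largest value $\beta$ at $t=(\beta-1)/\sigma\le1$. Writing $x_+=\max\{x,0\}$ and integrating over $t$, we therefore obtain
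\begin{equation}\label{eq:example}
f_d(\gamma)\ge\vol(K)=\frac{2^{d-1}}{d\sigma}\left(2\beta^d-(1-\sigma)_+^d-(\gamma-\sigma)_+^d\right).
\end{equation}

Taking $\sigma=\beta-1$, we have $\gamma-\sigma=\beta$ and $(1-\sigma)_+^d\le1\le\beta^d/(1+d\sigma)$, so that \eqref{eq:example} gives
\[
f_d(\gamma)\ge\frac{2^{d-1}\beta^d}{1+d\sigma}=\tfrac12\Phi_d(\gamma).
\]
Taking instead $\sigma=(1+\eps)(\beta-1)$ with $0<\eps\le1$, we have $(1-\sigma)_+\le\gamma-\sigma=\beta-\eps(\beta-1)$, so that \eqref{eq:example} gives
\[
f_d(\gamma)\ge\frac{2(1+\gamma)^d}{(1+\eps)d(\gamma-1)}\left(1-\exp\left(-\eps d\,\frac{\gamma-1}{\gamma+1}\right)\right).
\]
If $d\to\infty$ and $d(\gamma-1)\to\infty$ then the exponential tends to $0$ for each fixed $\eps$, which completes the proof.
\end{proof}

\begin{remark*}
The ellipse lemma also counts lattice points. By averaging, some translate of $\Lambda$ meets $E$ in at least $\vol(E)/\det\Lambda$ points. If $y$ is one of these with $\|y\|$ maximal, then \eqref{eq:order} shows that $x-y\in K\cap\Lambda$ for each such point $x$. Under the hypotheses of \cref{thm:explicit}, it therefore follows from \eqref{eq:volE} that
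\[
\#(K\cap\Lambda)\ge\frac{\kappa(K)\vol(K)}{\Phi_d(\gamma)\det\Lambda}.
\]
\end{remark*}

\end{document}
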